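# Quantum–classical correspondence for all time above the ħ^{4/3} threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a quantum system subject to noise of diffusion strength $D$, the Lindblad and Fokker–Planck evolutions are known to agree up to an error that grows linearly in time, at rate $\varepsilon=\hbar^2D^{-3/2}$. We remove the growth in time. For confining Hamiltonians and frictionless linear noise, which may act through position alone, the Wigner function stays within $O(\varepsilon\log(e/D))$ of the classical solution in $L^1$ for all $t\ge1$. The trace-norm error is $O(\hbar^{-\delta}\varepsilon)$ for all $t\ge1$ and every $\delta>0$. Thus the correspondence time is infinite once $D\ge\hbar^{4/3-\delta}$.

## 1. Introduction

### 1.1 The problem

Let $n=2d$ and $z=(x,p)\in\mathbb R^n$. Let $H$ be real and smooth, with

$$\partial^\alpha H\in L^\infty\quad\text{for all }|\alpha|\ge2. \tag{H1}$$

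Write $\hat W=(2\pi\hbar)^d\,\mathrm{Op}^w_\hbar(W)$ for the operator with Wigner function $W$. We compare the solution $\rho(t)=\hat W(t)$ of the Lindblad equation

$$\partial_t\rho=-\frac i\hbar[\mathrm{Op}^w_\hbar(H),\rho]-\frac{D}{2\hbar^2}\sum_j[L_j,[L_j,\rho]]$$

with the solution of the Fokker–Planck equation

$$\partial_tf=\nabla_xH\cdot\nabla_pf-\nabla_pH\cdot\nabla_xf+\tfrac D2\Delta'f,\qquad f(0)=W(0)=W_0 .$$

We treat two cases.

* **Isotropic case.** The $L_j$ are all position and momentum operators, and $\Delta'=\Delta_z$.
* **Kinetic case** (the Zurek–Paz model [ZP]). Here $H=\frac12|p|^2+V(x)$, the $L_j$ are the position operators, and $\Delta'=\Delta_p$.

Throughout,

$$0<\hbar\le1,\qquad \hbar^{4/3}\le D\le1,\qquad \varepsilon=\hbar^2D^{-3/2},\qquad \ell=\log(e/D).$$

Without noise, correspondence can fail at the Ehrenfest time $\log(1/\hbar)$. The problem is to determine how long it lasts with noise.

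### 1.2 Best previous results

* Hernández, Ranard and Riedel [HRR1, HRR2] treat nondegenerate diffusion and initial mixtures of Gaussian states. They show that quantum and classical expectations of an observable $a$ differ by at most $Ct(\varepsilon+\hbar^{1/2})(\|a\|_\infty+\|\mathrm{Op}^w_\hbar a\|)$.
* Galkowski and Zworski [GZ] prove Hilbert–Schmidt bounds on the same time scale.
* Li [Li] proves trace-norm agreement for nondegenerate diffusion with $D\ge\hbar$ and $t\ll1/\varepsilon$.
* Smith [S] treats the kinetic case. He obtains a trace-norm bound $Ct\hbar^{1/2}$ for $D\asymp\hbar$, and a Hilbert–Schmidt bound $Ct\varepsilon$ for $\hbar^{4/3}\le D\le\hbar$.
* In the other direction, [HRR3] constructs a time-dependent Hamiltonian for which correspondence fails at the Ehrenfest time when $D\ll\hbar^{4/3}/\log(1/\hbar)$.

None of these upper bounds gives information beyond $t\sim1/\varepsilon$, which is $\hbar^{-1/2}$ when $D=\hbar$.

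Two questions are raised in [HRR2, §1.2]. The first is whether the true correspondence time is much longer; the authors cite numerics for one model in which it appears to be infinite. The second is whether $\|W-f\|_{L^1}$ and $\|\rho-\hat f\|_{\rm tr}$ are both small. The trace-norm results of [Li, S] leave the range $\hbar^{4/3}\ll D\ll\hbar$ open.

### 1.3 New results

We answer both questions in the two cases above, for confining Hamiltonians:

$$H(z)\ge c|z|^2-C\quad\text{for some }c,C>0. \tag{H2}$$

No assumption is made on the classical flow. Unless indicated otherwise, constants depend only on $H$ and $d$.

**Theorem 1.** Assume (H1), (H2) and $\varepsilon\ell\le c$. Then

$$\sup_{t\ge1}\|W(t)-f(t)\|_{L^1}\le C\varepsilon\ell\,\|\langle z\rangle^2W_0\|_{L^1},$$

$$\sup_{t\ge1}\|\rho(t)-\hat f(t)\|_{\rm tr}\le C(1+\hbar/D)^{d+1/2}\,\varepsilon\ell\,\|\langle z\rangle^2W_0\|_{L^1}.$$

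For a coherent state and $D\asymp\hbar$, this replaces $Ct\hbar^{1/2}$ by $C\hbar^{1/2}\log(1/\hbar)$. The next theorem extends the trace-norm estimate down to the threshold exponent. It also allows initial states with very large Wigner negativity.

**Theorem 2.** Assume (H1) and (H2), and let $\delta,M>0$. There are $C,\hbar_0>0$, depending also on $\delta$ and $M$, with the following property. If $\hbar\le\hbar_0$, $\hbar^{4/3-\delta}\le D\le1$, and $\hat W_0$ is a density matrix with $\|\langle z\rangle^2W_0\|_{L^1}\le\hbar^{-M}$, then

$$\sup_{t\ge1}\|\rho(t)-\hat f(t)\|_{\rm tr}\le C\hbar^{-\delta}\varepsilon\le C\hbar^{\delta/2}.$$

In $L^q$ with $q>1$, confinement is unnecessary. The case $q=2$ is the Hilbert–Schmidt norm.

**Theorem 3.** Assume only (H1). If $1<q\le2$ and $\varepsilon\le c(q-1)$, then

$$\sup_{t\ge1}\|W(t)-f(t)\|_{L^q}\le\frac{C\varepsilon}{q-1}\|W_0\|_{L^q}.$$

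We take $t\ge1$ because no smoothness of $W_0$ is assumed; see Remark 2.4 for $t\le1$. We do not treat friction or nonlinear jump operators, which [HRR2, GZ] allow on their shorter time scale.

### 1.4 Method

We start from the idea of Trapasso [T]. He shows that a dissipative quadratic semigroup is almost diagonal on wave packets along the classical flow, and deduces norm bounds by a Schur test and interpolation with $L^2$. We apply this scheme to the non-quadratic Lindblad semigroup acting on Wigner functions. Its local models have the nondegeneracy used in [T]: for every real quadratic $V_2$, the form $-|x|^2-i(\frac12|p|^2+V_2(x))$ has trivial singular space.

Over one time step, the quantum propagator is then $P+\varepsilon E$, where $P$ is the classical propagator and $E$ is almost diagonal. The Schur test alone gives $(1+C\varepsilon)^k$ after $k$ steps, which is the old time scale.

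The new point is that $E$ splits into local pieces that annihilate constants on both sides. As a result, $P+\lambda E$ is an exact $L^q$ contraction for all **complex** $|\lambda|\le c(q-1)$. The Schwarz lemma then compares all powers at once (§3). Nash's method [N] carries this to $L^1$ (§§4–5). For Theorem 2 we extrapolate analytically from a family of positivity-preserving quantum evolutions (§6).

## 2. One time step

### 2.1 Rescaling

Put

$$\sigma=\sqrt D,\qquad h=\hbar/D,\qquad G(z)=\sigma^{-2}H(\sigma z),\qquad u(z)=\sigma^nW(\sigma z).$$

Then $\sigma\le1$, $h\sigma\le1$ and $h^2\sigma=\varepsilon$. A unitary dilation takes $\hat W$ to $(2\pi h)^d\mathrm{Op}^w_h(u)$, which we denote by $\hat u$.

Let $J(x,p)=(p,-x)$ and $\mathbf b=J\nabla G$, and let $\Phi_t$ be the flow of $\mathbf b$. It preserves volume and $G$, and it is uniformly bi-Lipschitz for $|t|\le2$.

For a symbol $a(z,\zeta)$ on $\mathbb R^{2n}$, let $\mathrm{Op}(a)$ be the standard quantization, so that $\mathrm{Op}(a)e^{i\zeta\cdot z}=a(z,\zeta)e^{i\zeta\cdot z}$. The Moyal product satisfies

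$$G\star e^{i\zeta\cdot z}=G(z-\tfrac h2J\zeta)e^{i\zeta\cdot z},\qquad e^{i\zeta\cdot z}\star G=G(z+\tfrac h2J\zeta)e^{i\zeta\cdot z}. \tag{2.1}$$

The quantum and classical generators therefore become

$$\mathcal A=\mathcal M+\tfrac12\Delta',\qquad \mathcal A_0=-\mathbf b\cdot\nabla+\tfrac12\Delta',$$

where

$$\mathcal M=\mathrm{Op}\Big(i\int_{-1/2}^{1/2}\nabla G(z+shJ\zeta)\cdot J\zeta\,ds\Big).$$

The operator $\mathcal M$ is real and skew-symmetric on $L^2$.

**All bounds below are uniform in $\hbar$, $D$, and the base points of packets.** Let $\Psi^k$ denote the operators $\sum_{|\beta|\le k}\mathrm{Op}(a_\beta)\partial^\beta$, where each $a_\beta$ and each of its derivatives is uniformly bounded. This class is stable under commutators with $z_j$ and $\partial_j$. By (H1), $[\partial_j,\mathcal M]\in\Psi^1$.

The Calderón–Vaillancourt theorem [Z, Ch. 4] bounds the $L^2$ norm of a standard or Weyl quantization by the sup norms of the derivatives of its symbol up to an order $N_0(n)$. It implies that $\Psi^k$ maps $H^{s+k}$ to $H^s$.

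We say that $\Xi$ has *divergence form* if $\Xi=\sum_{j,l}\partial_jT_{jl}\partial_l$ with $T_{jl}\in\Psi^k$ for some fixed $k$.

**Lemma 2.1.** We have $\mathcal A=\mathcal A_0+\varepsilon\Theta$, where $\Theta$ has divergence form. Its symbol is $\sum_{|\beta|=3}a_\beta(\sigma z,\zeta)\zeta^\beta$, where the $a_\beta$ and all their derivatives are uniformly bounded.

*Proof.* Let $X=J\nabla$. Taylor's formula gives $\Theta=\sum A_{jkl}X_jX_kX_l$, where

$$A_{jkl}=\mathrm{Op}\Big(-\frac12\int_{-1/2}^{1/2}(\tfrac12-|s|)^2(\partial_j\partial_k\partial_lH)(\sigma z+sh\sigma J\zeta)\,ds\Big)\in\Psi^0 .$$

Since $\sum_{j,m}J_{jm}\partial_m\partial_j=0$, we have $\sum_j[X_j,A_{jkl}]=0$. Hence $\Theta=\sum X_jA_{jkl}X_kX_l$. ∎

For fixed parameters, $e^{t\mathcal A}$ and $e^{t\mathcal A_0}$ act on $\mathcal S$ and $\mathcal S'$, as do their perturbations by $\Psi^0$. This standard fact follows by taking Trotter products of the Hamiltonian and heat flows in the spaces $\{u:z^\alpha\partial^\beta u\in L^2,\ |\alpha|+|\beta|\le k\}$. We therefore prove a priori estimates for Schwartz data and extend them by approximation.

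The semigroup $e^{t\mathcal A}$ preserves positivity and trace of $\hat u$. The semigroup $e^{t\mathcal A_0}$ and its transpose are Markov semigroups of diffusions with Lipschitz drift.

### 2.2 Wave packets

Call a family of distributions $u$ a *rough packet at $y$* if, for every $\alpha$, $(z-y)^\alpha u$ is uniformly bounded in some $H^s$. Call it a *smooth packet* if this holds for every $s$; equivalently, $u(\cdot+y)$ is bounded in $\mathcal S$.

Each $\partial^\beta\delta_y$ is a rough packet. Operators in $\Psi^k$ preserve both classes.

**Lemma 2.2.** Let $U_t$ be $e^{t\mathcal A_0}$, or $e^{t(\mathcal A+B)}$ with $B\in\Psi^0$. For $0\le t\le2$, $U_t$ maps rough (respectively smooth) packets at $y$ to rough (respectively smooth) packets at $\Phi_ty$. For $\frac12\le t\le2$ it maps rough packets to smooth ones.

*Proof.* We treat $\mathcal A+B$. The proof includes $\mathcal A_0$ as the case $h=0$, $B=0$.

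*Sobolev bounds.* Since $\mathcal M$ is skew-symmetric and $[\partial^\alpha,\mathcal M]\in\Psi^{|\alpha|}$, the energy estimate bounds $e^{t\mathcal A}$ on $H^s$ for $s\in\mathbb N$. The same applies to its adjoint. Duality, interpolation and bounded perturbation show that $U_t$ is bounded on every $H^s$.

*Smoothing.* Let $u=U_tu_0$, and let $A$ be a large constant. In the isotropic case, $F=A\|u\|_2^2+t\|\nabla u\|_2^2$ satisfies $F'\le CF$.

In the kinetic case we use Hérau's functional [Hé]. With $v=\nabla_pu$ and $w=\nabla_xu$, put

$$F=A\|u\|^2+9t\|v\|^2+4t^2\,\mathrm{Re}\langle v,w\rangle+t^3\|w\|^2\asymp\|u\|^2+t\|v\|^2+t^3\|w\|^2 .$$

If $B=0$, then $\partial_tv=\mathcal Av-w$ and $\partial_tw=\mathcal Aw+Rv$ with $R\in\Psi^0$. The terms of $F'$ containing second derivatives sum to

$$-\big(9t\|\nabla_pv\|^2+4t^2\,\mathrm{Re}\langle\nabla_pv,\nabla_pw\rangle+t^3\|\nabla_pw\|^2\big)\le0.$$

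The remaining terms are at most $-(A-C)\|v\|^2+Ct\|v\|\|w\|-t^2\|w\|^2\le0$. A nonzero $B$ adds at most $CF$, because $B$ and $[\nabla,B]$ are bounded on $L^2$.

So in both cases $U_t:L^2\to H^1$ is bounded when $t$ is bounded away from $0$. Interpolating with the bound on $H^{2s}$ gives $U_t:H^s\to H^{s+1/2}$ for all real $s$. By iteration, $U_t:H^{-s}\to H^s$ is bounded for all $s$ and $\frac12\le t\le2$.

*Weights.* Let $Y=z-\Phi_ty$. We have $\mathbf b(z)-\mathbf b(\Phi_ty)=c(t,z)Y$, where the matrix $c$ is bounded with all its $z$-derivatives. Lemma 2.1 therefore gives

$$(\partial_t-\mathcal A-B)(Y^\alpha u)=\sum_{|\gamma|=|\alpha|}c_{\alpha\gamma}Y^\gamma u+\sum_{|\gamma|<|\alpha|}T_{\alpha\gamma}Y^\gamma u,$$

with $c_{\alpha\gamma}\in\Psi^0$ and $T_{\alpha\gamma}\in\Psi^3$. Duhamel's formula, Gronwall's inequality and induction yield

$$\|Y^\alpha u(t)\|_{H^{s-3|\alpha|}}\le C_{\alpha,s}\sum_{|\gamma|\le|\alpha|}\|(z-y)^\gamma u_0\|_{H^s}.$$

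Thus rough packets and smooth packets are both preserved.

Finally, a rough packet that is bounded in every $H^s$ is smooth. Indeed, $\|Y^\alpha u\|_2^2\le\|Y^{2\alpha}u\|_{H^{-s}}\|u\|_{H^s}$, and the norms $\|Y^\alpha u\|_2$, $\|\partial^\beta u\|_2$ control all Schwartz seminorms. ∎

### 2.3 The one-step kernels

Every $t\ge1$ equals $k\tau$ with $k\in\mathbb N$ and $\tau\in[1,2]$. Fix $\tau$; all bounds are uniform in it. Put $\Phi=\Phi_\tau$ and $P=e^{\tau\mathcal A_0}$. We identify an operator with its kernel by $Su(w)=\int S(w,z)u(z)\,dz$.

Call $S$ *localized* if, for all $\alpha,\beta,N$,

$$|\partial_w^\alpha\partial_z^\beta S(w,z)|\le C_{\alpha\beta N}\langle w-\Phi z\rangle^{-N}.$$

Call a localized kernel $E$ *balanced* if $E=\int E_y\,dy$, where

$$|E_y(w,z)|\le C_N\langle z-y\rangle^{-N}\langle w-\Phi y\rangle^{-N},\qquad\int E_y(w,z)\,dw=\int E_y(w,z)\,dz=0. \tag{2.2}$$

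**Proposition 2.3.**

(a) The kernel $P$ is localized and nonnegative, and has integral $1$ in each variable. There are $r_0,R_0,c>0$ such that

$$\int_{|w-\Phi z|\le R_0}P(w,z)P(w,z')\,dw\ge c\qquad\text{if }|z-z'|\le r_0. \tag{2.3}$$

The same holds for $P^\top$, with $\Phi^{-1}$ in place of $\Phi$.

(b) Suppose $B\in\Psi^0$ and $\mathcal A+B=\mathcal A_0+\eta\Xi$, where $\eta>0$ and $\Xi$ has divergence form. Then $e^{\tau(\mathcal A+B)}=P+\eta E$ with $E$ balanced. In particular, $e^{\tau\mathcal A}=P+\varepsilon E$ with $E$ balanced.

*Proof.* (a) Localization is Lemma 2.2 applied to $\partial^\beta\delta_z$. Choose $R_0$ so that $P(\cdot,z)$ has mass at least $\frac12$ in the ball in (2.3). Cauchy–Schwarz gives (2.3) for $z'=z$, and the bound on $\nabla_zP$ extends it to nearby $z'$. The same argument applies to $P^\top$.

(b) Write $\Xi=\sum\partial_jT_{jl}\partial_l$. Take $\chi\in C_c^\infty$ with integral $1$, and set

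$$\Xi_y=\sum\partial_jT_{jl}\,\chi(\cdot-y)\,\partial_l,\qquad E_y=\int_0^\tau e^{(\tau-s)(\mathcal A+B)}\,\Xi_{\Phi_sy}\,e^{s\mathcal A_0}\,ds .$$

Since $\Phi_s$ preserves volume, Duhamel's formula gives $E=\int E_y\,dy$.

Apply the integrand to $\partial^\beta\delta_z$. The rightmost factor produces a packet at $\Phi_sz$. Multiplication by $\chi(\cdot-\Phi_sy)$ gains a factor $\langle y-z\rangle^{-N}$ in every packet seminorm, for any $N$. One of $s$ and $\tau-s$ is at least $\frac12$, so the result is $\langle y-z\rangle^{-N}$ times a smooth packet at $\Phi z$. This proves the bound in (2.2) and the localization of $E$.

Both $e^{t(\mathcal A+B)}$ and $(e^{t\mathcal A_0})^\top$ preserve integrals. Both $\Xi_y$ and $\Xi_y^\top$ map $\mathcal S$ to functions of integral zero. Hence so do $E_y$ and $E_y^\top$, which gives the two cancellations. ∎

**Remark 2.4.** If $D\le\hbar$, a mixture of coherent states rescales to a mixture of Gaussians of covariance $\frac12I$. These are smooth packets. Lemma 2.2 and Duhamel's formula then give $\|W(t)-f(t)\|_1\le C\varepsilon t$ for $t\le1$. For such data, the first bound of Theorem 1 holds for all $t\ge0$.

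## 3. Contractivity under complex perturbations

In §§3–5, $E$ is any balanced kernel, possibly complex, and

$$S_\lambda=P+\lambda E,\qquad\lambda\in\mathbb C.$$

Let $\kappa(y)=c\langle y\rangle^{-n-3}$, normalized to have integral $1$. Note that $\kappa*\kappa\le C\kappa$. Put

$$\mathcal D(g)=\iint\kappa(z-z')|g(z)-g(z')|^2\,dz\,dz' .$$

The function $\Omega(y)=\|g(\cdot+y)-g\|_2$ satisfies $\Omega(2y)\le2\Omega(y)$. Hence

$$\int_{|y|\le2^jr_0}\Omega^2\le2^{j(n+2)}\int_{|y|\le r_0}\Omega^2,$$

and summing over dyadic annuli gives $\mathcal D(g)\le C\int_{|y|\le r_0}\Omega^2$. By (2.3) and the triangle inequality, for any function $\gamma$,

$$\mathcal D(g)\le C\iint P(w,z)|g(z)-\gamma(w)|^2\,dw\,dz. \tag{3.1}$$

The norms in the next two propositions are invariant under composition with $\Phi$. In their proofs we therefore replace each kernel $S(w,z)$ by $S(\Phi w,z)$, and so assume $\Phi=\mathrm{id}$.

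The first proposition is a nonlocal analogue of $L^q$-dissipativity for elliptic operators with complex coefficients [CM].

**Proposition 3.1.** There is $c_0\in(0,1]$ such that, for $1<q\le2$, $|\lambda|\le c_0(q-1)$ and complex $u\in L^q$,

$$\|S_\lambda u\|_q^q\le\|u\|_q^q-c(q-1)\,\mathcal D(|u|^{q/2-1}u).$$

*Proof.* For $a\in\mathbb C$ let $n_q(a)=|a|^{q-2}a$ and $g_q(a)=|a|^{q/2-1}a$. We use the shifted Young functions of [DE],

$$\varphi_a(t)=\int_0^ts(|a|+s)^{q-2}\,ds .$$

They are convex, and satisfy $\frac12t\varphi_a'(t)\le\varphi_a(t)\le t\varphi_a'(t)$ and $\varphi_a(Ct)\le C^2\varphi_a(t)$ for $C\ge1$. In particular,

$$\varphi_a'(s)\,t\le2\varphi_a(s)+2\varphi_a(t). \tag{3.2}$$

For $a,b\in\mathbb C$ we also have, with absolute constants,

$$|g_q(b)-g_q(a)|^2\asymp\varphi_a(|b-a|),\qquad|n_q(b)-n_q(a)|\le C\varphi_a'(|b-a|), \tag{3.3}$$

$$|b|^q-|a|^q-q\,\mathrm{Re}\big(\overline{n_q(a)}(b-a)\big)\ge\tfrac12(q-1)\varphi_a(|b-a|). \tag{3.4}$$

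The upper bounds in (3.3) follow from the mean value theorem if $|b-a|\le|a|/2$, and from the triangle inequality otherwise. The lower bound is the mean value theorem for the inverse map $g_q^{-1}$. Inequality (3.4) holds because the real Hessian of $|\cdot|^q$ is at least $q(q-1)|\cdot|^{q-2}$.

Put $g=g_q(u)$ and $v=S_\lambda u$. Take $a=Pu(w)$ and $b=u(z)$ in (3.4), and integrate against $P(w,z)\,dw\,dz$. The linear term vanishes. By (3.3) and (3.1),

$$\|Pu\|_q^q\le\|u\|_q^q-c(q-1)\mathcal D(g).$$

By convexity,

$$\|v\|_q^q\le\|Pu\|_q^q+2|\lambda||I|,\qquad I=\int\overline{n_q(v)}\,Eu .$$

It remains to prove $|I|\le C\mathcal D(g)$, with $C$ independent of $q$.

The two cancellations in (2.2) give

$$I=\iiint E_y(w,z)\,\overline{\big(n_q(v(w))-n_q(u(y))\big)}\,\big(u(z)-u(y)\big)\,dw\,dz\,dy .$$

By (3.3) and (3.2),

$$|I|\le C\mathcal D(g)+C\iint\kappa(w-y)\,\varphi_{u(y)}\big(|v(w)-u(y)|\big)\,dw\,dy. \tag{3.5}$$

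Since $S_\lambda1=1$, we have $|v(w)-u(y)|\le C\int\kappa(w-z)|u(z)-u(y)|\,dz$. Jensen's inequality and (3.3) give

$$\varphi_{u(y)}\big(|v(w)-u(y)|\big)\le C\int\kappa(w-z)|g(z)-g(y)|^2\,dz .$$

As $\kappa*\kappa\le C\kappa$, the last term of (3.5) is at most $C\mathcal D(g)$. ∎

**Proof of Theorem 3.** The operator-valued polynomial $\lambda\mapsto S_\lambda^k-P^k$ vanishes at $0$. Its $L^q\to L^q$ norm is at most $2$ on the disc $|\lambda|\le c_0(q-1)$. By the Schwarz lemma,

$$\|S_\lambda^k-P^k\|_{q\to q}\le\frac{2|\lambda|}{c_0(q-1)}\qquad\text{for all }k .$$

Take $\lambda=\varepsilon$ and use Proposition 2.3(b). ∎

From now on assume (H2). Add a constant to $H$ so that $H\ge1$. Then $G\asymp D^{-1}+|z|^2$ and $|\nabla G|^2\le CG$. For $T\ge1/D$ define

$$r_T=(1+G/T)^{1/2}\asymp\langle z/\sqrt T\rangle,\qquad\omega=\omega_T=r_T^{2d+1},\qquad\|u\|_{[T]}=T^{d/2}\|\omega_Tu\|_2 .$$

By Cauchy–Schwarz, $\|u\|_1\le\|r_Tu\|_1\le C\|u\|_{[T]}$.

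We have $\mathbf b\cdot\nabla r_T=0$, $|\nabla r_T|\le CT^{-1/2}$, and $|\Delta'r_T^s|\le C_sr_T^s/T$ for each real $s$. Itô's formula and Gronwall's inequality give

$$|Pr_T^s-r_T^s|+|P^\top r_T^s-r_T^s|\le C_sr_T^s/T. \tag{3.6}$$

Consequently,

$$\|r_T^sP^ku\|_1\le C_s\|r_T^su\|_1\qquad(k\le2T). \tag{3.7}$$

**Proposition 3.2.** If $|\lambda|\le c_0$, then $\|S_\lambda u\|_{[T]}\le(1+C/T)\|u\|_{[T]}$.

*Proof.* We conjugate by the weight, as in Davies's method [Da]. Write $\omega S_\lambda\omega^{-1}=S_\lambda+Z$. Since

$$|\omega(w)/\omega(z)-1|\le CT^{-1/2}\langle w-z\rangle^{2d+1}, \tag{3.8}$$

we have $|Z(w,z)|\le CT^{-1/2}\kappa(w-z)$. Let $\|g\|_2=1$. Proposition 3.1 gives

$$\|(S_\lambda+Z)g\|_2^2\le1-c\mathcal D(g)+2|\langle Zg,S_\lambda g\rangle|+C/T .$$

By Cauchy–Schwarz, $\|S_\lambda g-g\|_2^2\le C\mathcal D(g)$ and $\|Zg-(Z1)g\|_2^2\le C\mathcal D(g)/T$. Hence

$$|\langle Zg,S_\lambda g\rangle|\le C\sqrt{\mathcal D(g)/T}+\Big|\int(Z1)|g|^2\Big| .$$

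Now $Z1=(\omega P(\omega^{-1})-1)+\lambda\omega E(\omega^{-1})$. The first term is $O(1/T)$ by (3.6). For the second, (2.2) gives

$$\int|g|^2\omega E(\omega^{-1})=\iiint E_y(w,z)\Big(|g(w)|^2\frac{\omega(w)}{\omega(y)}-|g(y)|^2\Big)\Big(\frac{\omega(y)}{\omega(z)}-1\Big)\,dw\,dz\,dy .$$

By (3.8) and Cauchy–Schwarz, this is $O(\sqrt{\mathcal D(g)/T}+1/T)$. Finally, $C\sqrt{\mathcal D(g)/T}\le c\mathcal D(g)+C'/T$. ∎

Thus $S_\lambda^k$ is uniformly bounded in $\|\cdot\|_{[T]}$ for $k\le T$. The Schwarz lemma gives

$$\|(S_\lambda^k-P^k)u\|_{[T]}\le C|\lambda|\,\|u\|_{[T]}\qquad(k\le T,\ |\lambda|\le c_0). \tag{3.9}$$

**Corollary 3.3.** If $0<\theta<1$, $|\lambda|\le c_0\theta/2$, $G(z)\le T$ and $1\le k\le T$, then

$$\|(S_\lambda^k-P^k)\delta_z\|_1\le C|\lambda|\,\theta^{-1}T^{d\theta}.$$

*Proof.* Let $q_0=2/(2-\theta)$. Then $S_\lambda^{k-1}$ is a contraction on $L^{q_0}$, and it is uniformly bounded for the norm $\|\omega\,\cdot\,\|_2$. By Stein–Weiss interpolation it is uniformly bounded for the norm $\|\omega^\theta\,\cdot\,\|_q$, where $1/q=(1-\theta)/q_0+\theta/2$.

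The conjugate exponent satisfies $1/q'\le\theta$, so

$$\|\omega^{-\theta}\|_{q'}\le\Big(\int\omega^{-1}\Big)^{1/q'}\le CT^{d\theta}.$$

Localization gives $\|\omega^\theta S_\lambda\delta_z\|_q\le C$. Hölder's inequality now yields $\|S_\lambda^k\delta_z\|_1\le CT^{d\theta}$. Apply the Schwarz lemma in $\lambda$. ∎

## 4. The classical evolution forgets

To reach all times, we show that the classical evolution contracts old errors.

**Proposition 4.1.** There are constants $T_*\ge2$ and $K\in2\mathbb N$, $K\ge2$, such that for all integers $T\ge\max(T_*,1/D)$,

$$\|P^{KT}u\|_{[KT]}\le\tfrac14\|u\|_{[T]}+C\Big|\int u\Big| .$$

*Proof.* Steps 1 and 2 adapt Nash's argument [N] to the kernel $P$.

**Step 1: spreading.** We claim that

$$\|P^k\|_{1\to\infty}\le Ck^{-d}\qquad(k\ge1). \tag{4.1}$$

By Plancherel, $\mathcal D(v)\ge c\int\min(1,|\zeta|^2)|\mathcal Fv|^2$. So if $\|v\|_1\le1$ and $0<s\le1$, then

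$$\|v\|_2^2\le Cs^{2d}+Cs^{-2}\mathcal D(v).$$

Let $\|u\|_1\le1$ and $x_k=\|P^ku\|_2^2$, which is bounded for $k\ge1$. Take $s=cx_k^{1/(2d)}$. Proposition 3.1 gives $x_k-x_{k+1}\ge cx_k^{1+1/d}$, and hence $x_k\le Ck^{-d}$. The same holds for $P^\top$, and (4.1) follows by duality and composition.

**Step 2: overlap.** Let $f,f'$ be probability densities supported in $\{G\le T\}$. We claim that, for $T_*$ large and some $c_1>0$,

$$\|P^{2T}(f-f')\|_1\le2(1-c_1). \tag{4.2}$$

For $T\le k\le2T$ put $F_k=T^dP^kf$. By (4.1), $F_k\le C$. By (3.7), $P^kf$ has mass at least $\frac12$ in a ball $\mathbb B$ of radius $C\sqrt T$ about the origin. Therefore

$$|\{F_k\ge c\}\cap\mathbb B|\ge c|\mathbb B|. \tag{4.3}$$

Let $\Lambda$ be a large constant, and take $T_*\ge\Lambda$. Set

$$g_k=\log(e^{-\Lambda}+F_k),\qquad\Gamma_k=g_{k+1}-Pg_k\ge0,\qquad\nu=T^{-d}\omega_T^{-1}.$$

Then $|g_k|\le\Lambda$ and $\int\nu\le C$. Also $\|P^\top\nu-\nu\|_1\le C/T$ by (3.6). Hence

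$$\sum_{k=T}^{2T-1}\int\Gamma_k\nu=\int(g_{2T}-g_T)\nu+\sum_{k=T}^{2T-1}\int g_k(\nu-P^\top\nu)\le C\Lambda .$$

Choose $k$ such that $\int\Gamma_k\nu\le C\Lambda/T$ holds for $f$ and $f'$ simultaneously.

Let $\psi(s)=e^s-1-s$. Since $Pe^{g_k}=e^{g_{k+1}}$,

$$\Gamma_k(w)=\int P(w,z)\,\psi\big(g_k(z)-g_{k+1}(w)\big)\,dz .$$

Using $|s|\le C(\sqrt{\psi(s)}+\psi(s))$, Cauchy–Schwarz and $\Lambda\le T$, we obtain

$$\iint\nu(w)P(w,z)|g_k(z)-g_{k+1}(w)|\,dw\,dz\le C\sqrt{\Lambda/T}.$$

If $z\in\mathbb B$ and $|w-\Phi z|\le R_0$, then $\nu(w)\ge cT^{-d}$. So (2.3) and the triangle inequality give

$$\int_{|y|\le r_0}\int_{\mathbb B}|g_k(z+y)-g_k(z)|\,dz\,dy\le CT^d\sqrt{\Lambda/T}.$$

Divide the segment between any two points of $\mathbb B$ into $m\asymp\sqrt T$ equal steps, each of length at most $r_0$. Changing variables in each step gives

$$\iint_{\mathbb B\times\mathbb B}|g_k(z)-g_k(z')|\,dz\,dz'\le Cm^{n+1}T^d\sqrt{\Lambda/T}\le C\sqrt\Lambda\,|\mathbb B|^2 .$$

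On the set in (4.3), $g_k\ge-C$. On $\{F_k\le e^{-\Lambda}\}$, $g_k\le\log2-\Lambda$. The latter set therefore occupies a fraction at most $C\sqrt\Lambda/(\Lambda-C)$ of $\mathbb B$. Fix $\Lambda$ so that this fraction is at most $\frac14$.

The same holds for $f'$. Thus $\min(P^kf,P^kf')\ge e^{-\Lambda}T^{-d}$ on half of $\mathbb B$. Since $P$ contracts $L^1$, (4.2) follows.

**Step 3: decay in $L^1$.** Let $u$ be real, with $\int u=0$ and $\|u\|_{[T]}=1$. For an integer $L\ge1$, put $t_j=(1+2L^2)^jT$ and $u_j=P^{t_j}u$.

By (3.7), $\|r_{t_j}u_j\|_1\le C$. So $|u_j|$ has mass at most $C/L$ outside $\{G\le L^2t_j\}$. Since $\int u_j=0$, we can write

$$u_j=\alpha(f-f')+e,\qquad0\le2\alpha\le\|u_j\|_1,\qquad\|e\|_1\le C/L,$$

where $f,f'$ are probability densities supported in that set. By (4.2), with $L^2t_j$ in place of $T$,

$$\|u_{j+1}\|_1\le(1-c_1)\|u_j\|_1+C/L .$$

Take $L$ large and then $j$ large. This shows that $\|P^{KT/2}u\|_1\le\eta(K)$, where $\eta(K)\to0$ as $K\to\infty$, uniformly in $u$ and $T$.

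**Step 4: the weighted norm.** Let $T'=KT$. Split $u=u'+u''$, with $u''=u\mathbf 1_{\{G>T'\}}$. On $\{G>T'\}$ we have $r_{T'}^2\le2r_T^2/K$. Hence $\|u''\|_{[T']}\le CK^{-1/2}$, and Proposition 3.2 gives $\|P^{T'}u''\|_{[T']}\le CK^{-1/2}$.

For $u'$, (4.1) and (3.7) give

$$\|P^{T'}u'\|_{[T']}^2\le(T')^d\|P^{T'}u'\|_\infty\,\|\omega_{T'}^2P^{T'}u'\|_1\le C\|P^{T'/2}u'\|_1\le C\big(\eta(K)+K^{-1/2}\big).$$

These constants do not depend on $K$. Taking $K$ large proves the proposition for real $u$ of integral zero. Since $P$ is real and the norms are Hilbertian, it also holds for complex $u$ of integral zero.

For general $u$, subtract $(\int u)\,\omega_T^{-2}/\int\omega_T^{-2}$. This function has $[T]$-norm at most $C|\int u|$, and $\|\cdot\|_{[KT]}\le K^{d/2}\|\cdot\|_{[T]}$. Proposition 3.2 bounds its evolution. ∎

## 5. The estimate for all time

**Proposition 5.1.** If $E$ is balanced and $|\lambda|\ell\le c$, then

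$$\sup_{k\ge1}\sum_{|\alpha|\le2d+1}\|\partial^\alpha(S_\lambda^k-P^k)u\|_1\le C|\lambda|\,\ell\,\|\langle\sigma z\rangle^2u\|_1 .$$

Here $c$ and $C$ may also depend on the constants in the definition of balanced.

*Proof.* Fix $z$. Define

$$T_0=\lceil T_*+G(z)\rceil,\qquad T_j=K^jT_0,\qquad k_0=1,\qquad k_{j+1}=k_j+T_{j+1},$$

and

$$f_j=P^{k_j}\delta_z,\qquad e_j=(S_\lambda^{k_j}-P^{k_j})\delta_z,\qquad a_j=\|f_j\|_{[T_j]},\qquad b_j=\|e_j\|_{[T_j]}.$$

Then $\int f_j=1$ and $\int e_j=0$. By localization, $a_0\le CT_0^{d/2}$ and $b_0\le C|\lambda|T_0^{d/2}$. For $0\le m\le T_{j+1}$,

$$(S_\lambda^{k_j+m}-P^{k_j+m})\delta_z=P^me_j+(S_\lambda^m-P^m)(e_j+f_j). \tag{5.1}$$

Take $m=T_{j+1}$. Proposition 4.1 and (3.9) give

$$a_{j+1}\le\tfrac14a_j+C,\qquad b_{j+1}\le\tfrac14b_j+C|\lambda|(a_j+b_j)\le\tfrac12b_j+C|\lambda|a_j .$$

Therefore

$$a_j\le C(1+4^{-j}T_0^{d/2}),\qquad b_j\le C|\lambda|(1+2^{-j}T_0^{d/2}).$$

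Let $j_0=\lceil\frac d2\log_2T_0\rceil$. By (5.1) and (3.9),

$$\|(S_\lambda^k-P^k)\delta_z\|_1\le C|\lambda|\qquad\text{for all }k\ge k_{j_0}.$$

For $k\le k_{j_0}$, apply Corollary 3.3 with $T=k_{j_0}+T_0\le CG(z)^C$. Together these give a constant $C_1\ge2$ such that

$$\sup_k\|(S_\lambda^k-P^k)\delta_z\|_1\le C|\lambda|\,\theta^{-1}G(z)^{C_1\theta}\qquad(0<\theta<1,\ |\lambda|\le c\theta).$$

Choose $\theta=1/(C_1\ell)$. Since $G(z)=H(\sigma z)/D$, we have $G(z)^{1/\ell}\le eH(\sigma z)\le C\langle\sigma z\rangle^2$. Integrating against $|u(z)|$ proves the case $\alpha=0$.

The derivative bounds follow from the identity

$$S_\lambda^k-P^k=S_\lambda(S_\lambda^{k-1}-P^{k-1})+\lambda EP^{k-1},$$

because $\partial^\alpha S_\lambda$ and $\partial^\alpha E$ are bounded on $L^1$. ∎

**Proof of Theorem 1.** Apply Propositions 2.3(b) and 5.1 with $\lambda=\varepsilon$. This gives the $L^1$ bound.

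For the trace norm, use the criterion $\|\mathrm{Op}_1^w(a)\|_{\rm tr}\le C\sum_{|\alpha|\le2d+1}\|\partial^\alpha a\|_1$ from [DS, Ch. 9]; see also [Li, §2]. After scaling, it gives

$$\|\hat u\|_{\rm tr}\le C(1+h)^{d+1/2}\sum_{|\alpha|\le2d+1}\|\partial^\alpha u\|_1 . \tag{5.2}$$

The second bound follows. ∎

## 6. Trace norm down to the threshold

When $D\ll\hbar$, (5.2) loses a power of $h$. We reduce this loss to $\hbar^{-\delta}$ by using positivity.

The idea is that the Moyal correction can be varied without destroying positivity of $\hat u$, provided a little jump noise is added. A mirror-image effect, in which collisional noise preserves positivity of the Wigner function, appears in [LSF].

Fix a real even $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $0$. For $R\ge1$ put

$$B=R^{-C_2}\,\Theta\,\chi(-i\nabla/R),\qquad C_2=n+3+N_0 .$$

Then $B$ is real, belongs to $\Psi^0$ and has divergence form, uniformly in $R$.

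**Lemma 6.1.** There is an operator $\mathcal N\in\Psi^0$ of divergence form, with bounds uniform in $R$, with the following property. If $\lambda,\mu$ are real, $|\lambda|\le\mu$, and $\hat u_0$ is a density matrix, then $u=e^{t(\mathcal A+\lambda B+\mu\mathcal N)}u_0$ satisfies $\|\hat u\|_{\rm tr}\le1$ for all $t\ge0$.

*Proof.* **Step 1: choice of the noise.** Write $Bu(z)=\int K_B(z,y)u(z+y)\,dy$. The kernel $K_B$ is real, and up to a constant it is the Fourier transform in $\zeta$ of the symbol of $B$. Lemma 2.1 and $h\sigma\le1$ give

$$|y^\gamma(h\partial_z)^\alpha\partial_z^{\alpha'}\partial_y^\beta K_B(z,y)|\le C_{\alpha\alpha'\beta\gamma}\,R^{|\beta|-N_0}. \tag{6.1}$$

Let $Q=\mathrm{Op}_1^w(s)$ act on $L^2(\mathbb R^n)$, with the real symbol

$$s(y,\xi)=K_B(hJ\xi-y/2,\ y).$$

The Weyl symbol of $\langle y\rangle^{2N}Q\langle y\rangle^{2N}$ is a finite combination of terms $y^\gamma\partial_\xi^\alpha s$. By (6.1) and Calderón–Vaillancourt, this operator has norm at most $C_N$, uniformly in $R$.

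Let $\Pi_j$ be multiplication by the indicator of the annulus $\{j\le|y|<j+1\}$. On that annulus, define $\phi(y)=\sum_l\|\Pi_jQ\Pi_l\|$. Then $\phi$ is even and $0\le\phi\le C_N\langle y\rangle^{-N}$ for every $N$. Since $Q$ is self-adjoint,

$$|\langle QF,F\rangle|\le\sum_{j,l}\|\Pi_jQ\Pi_l\|\,\|\Pi_jF\|\,\|\Pi_lF\|\le\int\phi|F|^2 . \tag{6.2}$$

Set $\mathcal Nu=\phi*u-(\int\phi)u$. Its Fourier multiplier is bounded with all its derivatives, and vanishes to second order at $0$. So $\mathcal N\in\Psi^0$, and by Taylor's formula it has divergence form.

**Step 2: positivity.** Let $U_v=\mathrm{Op}_h^w(e^{iv\cdot Jz/h})$ be the unitary phase-space shift. By (2.1), applied to exponentials, $U_v\hat uU_{v'}^*$ has Wigner function

$$e^{i(v-v')\cdot J(z+y/2)/h}\,u(z+y),\qquad y=\tfrac12(v+v').$$

Integrate this against the kernel $Q(v,v')=(2\pi)^{-n}\int e^{i(v-v')\cdot\xi}s(y,\xi)\,d\xi$. By Fourier inversion the result is

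$$\int s\big(y,-J(z+y/2)/h\big)\,u(z+y)\,dy=Bu(z).$$

Now take $\hat u=|\psi\rangle\langle\psi|$ and $\psi,\psi'\in\mathcal S(\mathbb R^d)$. The Gabor transform $F(v)=\langle\psi'|U_v\psi\rangle$ is a Schwartz function. The computation above gives

$$\langle\psi'|\widehat{Bu}\,\psi'\rangle=\langle Q\bar F,\bar F\rangle,\qquad\langle\psi'|\widehat{\phi*u}\,\psi'\rangle=\int\phi|F|^2 .$$

For Schwartz $s$ the first identity follows from Fubini's theorem. The general case follows by cutting off $s$ and passing to the limit.

By (6.2), the map $\mathcal Ju=\mu\,\phi*u+\lambda Bu$ sends such pure states to positive operators. It multiplies their traces by $\mu\int\phi$, because $\int Bu=0$. It is also bounded in Hilbert–Schmidt norm. By approximation and Fatou's lemma, it sends every density matrix to a positive operator of trace at most $\mu\int\phi$.

Expand

$$e^{t(\mathcal A+\lambda B+\mu\mathcal N)}=e^{-t\mu\int\phi}\,e^{t(\mathcal A+\mathcal J)}$$

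in its Dyson series in $\mathcal J$. Applied to a density matrix, the $j$-th term of $e^{t(\mathcal A+\mathcal J)}$ is positive and has trace at most $(t\mu\int\phi)^j/j!$. Summing proves the lemma. ∎

**Proof of Theorem 2.** Constants may now depend on $\delta$ and $M$. Note that $\varepsilon\le\hbar^{3\delta/2}$. Choose $R$ by $R^{C_2}=\hbar^{-\delta/2}$. Fix $t\ge1$, and let $\rho_{\lambda,\mu}$ be the operator with Wigner function $e^{t(\mathcal A+\lambda B+\mu\mathcal N)}u_0$. Thus $\rho_{0,0}=\rho(t)$.

**Step 1: a crude bound for complex parameters.** We have

$$\mathcal A+\lambda B+\mu\mathcal N=\mathcal A_0+(\varepsilon\Theta+\lambda B+\mu\mathcal N).$$

So Proposition 2.3(b) applies with $\eta=\varepsilon+|\lambda|+|\mu|$. Combine Proposition 5.1, the bound $\|\partial^\alpha P^ku_0\|_1\le C\|u_0\|_1$, and (5.2). For some fixed $M'$ and small $\hbar$, we obtain

$$\|\rho_{\lambda,\mu}\|_{\rm tr}\le\hbar^{-M'}\qquad\text{for complex }|\lambda|,|\mu|\le R_1:=c/\ell .$$

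**Step 2: extrapolation.** Let $O$ be a finite-rank operator with $\|O\|\le1$. The function $F(\lambda,\mu)=\mathrm{tr}(O\rho_{\lambda,\mu})$ is entire, because $B$ and $\mathcal N$ are bounded on $L^2$.

Let $R_2=\hbar^{\delta/2}$, and let $F_N$ be the Taylor polynomial of $F$ of a fixed degree $N>2M'/\delta$. On the bidisc of radius $R_2$, Cauchy's estimates give

$$|F-F_N|\le2\hbar^{-M'}(R_2/R_1)^{N+1}\le1$$

for small $\hbar$. By Lemma 6.1, it follows that $|F_N|\le2$ on the real triangle $|\lambda|\le\mu\le R_2$.

Rescale by $R_2$ and use the equivalence of norms on polynomials of degree at most $N$. This gives $|F_N|\le C$, and hence $|F|\le C$, on the whole bidisc of radius $R_2$.

Let $\lambda_0=-\varepsilon R^{C_2}$, so that $|\lambda_0|\le\hbar^\delta\le R_2$. Apply the Schwarz lemma to $F(\cdot,0)-F(0,0)$ and take the supremum over $O$:

$$\|\rho_{\lambda_0,0}-\rho(t)\|_{\rm tr}\le C|\lambda_0|/R_2=C\hbar^{-\delta}\varepsilon. \tag{6.3}$$

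**Step 3: the high frequencies.** For an integer $m\ge1$ let $\chi_m(\zeta)=(1-\chi(\zeta))|\zeta|^{-2m}$. Then

$$\mathcal A+\lambda_0B=\mathcal A_0+\varepsilon R^{-2m}\,\Xi_m,\qquad\Xi_m=\Theta\,\chi_m(-i\nabla/R)(-\Delta)^m .$$

The operator $\Xi_m$ has divergence form, uniformly in $R$. Propositions 2.3(b) and 5.1, together with (5.2), give

$$\|\rho_{\lambda_0,0}-\hat f(t)\|_{\rm tr}\le C_m\,\varepsilon R^{-2m}\,\ell\,(1+h)^{d+1/2}\hbar^{-M}.$$

For a large fixed $m$ and small $\hbar$, this is at most $\varepsilon$. Adding (6.3) proves the theorem, since no constant depends on $t$. ∎

## References

[CM] A. Cialdea, V. Maz'ya, *Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients*, J. Math. Pures Appl. 84 (2005).

[Da] E. B. Davies, *Explicit constants for Gaussian upper bounds on heat kernels*, Amer. J. Math. 109 (1987).

[DE] L. Diening, F. Ettwein, *Fractional estimates for non-differentiable elliptic systems with general growth*, Forum Math. 20 (2008).

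[DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[GZ] J. Galkowski, M. Zworski, *Classical–quantum correspondence in Lindblad evolution*, with an appendix by Z. Huang and M. Zworski, arXiv:2403.09345.

[Hé] F. Hérau, *Short and long time behavior of the Fokker–Planck equation in a confining potential and applications*, J. Funct. Anal. 244 (2007).

[HRR1] F. Hernández, D. Ranard, C. J. Riedel, *Ehrenfest's theorem beyond the Ehrenfest time*, arXiv:2306.13717.

[HRR2] F. Hernández, D. Ranard, C. J. Riedel, *Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians*, arXiv:2307.05326.

[HRR3] F. Hernández, D. Ranard, C. J. Riedel, *The threshold for quantum-classical correspondence is $D\sim\hbar^{4/3}$*, arXiv:2512.17623.

[Li] Z. Li, *Long time quantum–classical correspondence for open systems in trace norm*, arXiv:2408.16953.

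[LSF] I. Layton, T. Sagawa, K. Funo, *Fundamental bound on Wigner negativity generation from environmental collisions*, arXiv:2610.32315.

[N] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).

[S] H. F. Smith, *Lindblad evolution with subelliptic diffusion*, arXiv:2601.04489.

[T] S. I. Trapasso, *Wave packet analysis of semigroups generated by quadratic differential operators*, arXiv preprint, August 2024.

[Z] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.

[ZP] W. H. Zurek, J. P. Paz, *Decoherence, chaos, and the second law*, Phys. Rev. Lett. 72 (1994).
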